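# Completely reducible models of smooth Fano threefolds on products of ordinary Grassmannians

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Smooth Fano threefolds form 105 deformation families [IP, MM], which we number as in [DFT].

Let $G$ be a product of ordinary (unweighted) Grassmannians. Call a vector bundle on $G$ **admissible** if it is homogeneous, completely reducible and globally generated. This is the "gold standard" of [DFT]. A **model** is a pair $(G,F)$ with $F$ admissible. It **realizes** a smooth variety $X$ if $\dim X=\dim G-\operatorname{rk}F$ and $X$ is isomorphic to the zero scheme $Z(s)$ of some $s\in H^0(G,F)$.

### Previous results

Mukai [Mu] described the prime Fano threefolds of genus at least 6 using homogeneous varieties. Bayer, Kuznetsov and Macrì [BKM] gave a complete proof. Coates, Corti, Galkin and Kasprzyk [CCGK] described all 105 families as zero loci in GIT quotients, mostly toric ones. Kalashnikov [Ka] showed how to pass from quiver flag varieties to products of Grassmannians; see also [FTT].

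For products of Grassmannians, the best result I know is that of De Biase, Fatighenti and Tanturri [DFT, Theorems 1.1 and 1.2]. It says that the *general* member of each family is a zero locus of a homogeneous bundle on a product of *possibly weighted* Grassmannians. Weights are avoided for 102 families, and the bundle is completely reducible for 85. Two qualifications apply.

* Six of the 85 completely reducible descriptions are weighted (1-1, 1-11, 1-12, 2-1, 2-3, 10-1). So [DFT] gives a model in the above sense for the general member of **79** families.
* For 3-29, 4-11, 4-12, 5-1 and 5-2, the required section does not exist on $G$. A line bundle summand acquires it only on the zero locus of other summands [DFT, Caveat 4.4].

### New results

**Theorem A.** For each of the **101** families other than 1-11, 2-1, 4-12 and 5-1, there is a single model $(G,F)$ that realizes **every** member of the family. The sections of $F$ whose zero scheme is a smooth Fano threefold form a dense open subset of $H^0(G,F)$, and their zero schemes are exactly the members of the family.

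**Theorem B.** For each of the four remaining families there are a model $(G,F_0)$ and line bundles $L_1,\dots,L_c$ on $G$ with the following property. The zero scheme $T$ of a general section of $F_0$ is smooth of dimension $c+3$, and every member of the family is the zero scheme of a section of $(L_1\oplus\dots\oplus L_c)|_T$.

**Theorem C.** For each of 4-12 and 5-1 there is a globally generated homogeneous bundle on a product of flag varieties such that every member is the zero scheme, of the expected codimension, of a global section.

With the convention of [DFT, Caveat 4.4], Theorems A and B raise both counts, 102 and 85, to 105 simultaneously. They also replace "general" by "every". Without that convention, the count rises from 79 to 101. The 22 new families are

> 1-1, 1-12, 2-2, 2-3, 2-8, 2-18, 2-28, 2-36, 3-1, 3-2, 3-4, 3-5, 3-9, 3-14, 3-21, 3-22, 3-29, 4-5, 4-11, 4-13, 5-2, 10-1.

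Covering every member also requires new models for some of the other 79 families. For example, the models of [DFT] miss the double covers in 1-2, 1-5 and 2-6.

I do not know whether Theorem A holds for the four excluded families. For 1-11 and 2-1, I obtain only the weaker description in Theorem B.

### Conventions

We write $\mathcal U,\mathcal Q$ for the tautological bundles, and $h$ or $h_i$ for the ample generators pulled back from the factors of a product. Line bundles are written additively. We put $\mathbb P(E)=\operatorname{Proj}\operatorname{Sym}E$, with tautological class $\xi$.

We write $Q^3$ for the quadric threefold, $V_d$ for a del Pezzo threefold of degree $d$, and $W\subset\mathbb P^2\times\mathbb P^2$ for the smooth divisor of bidegree $(1,1)$.

We use the classification in its usual form: every smooth Fano threefold has the description listed for its family in [IP, Chapter 12] and [MM], or, for prime threefolds of genus at least 6, in [BKM, Theorem 1.1]. These descriptions are recalled where they are used.

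## 2. Operations on models

Admissible bundles are closed under direct sums, tensor products and pullback to a larger product. We also use the following fact.

$(*)$ For globally generated line bundles $L,M$ on $G$, the map $H^0(L)\otimes H^0(M)\to H^0(L+M)$ is onto.

Indeed, it is a nonzero equivariant map to an irreducible representation.

Let $Y=Z(s)$ be realized by $(G,F)$. A section of $E|_Y$ is **ambient** if it extends to $G$. If $E$ is admissible and an ambient section has smooth zero scheme of codimension $\operatorname{rk}E$ in $Y$, then $(G,F\oplus E)$ realizes that zero scheme.

Each operation below only adds factors to $G$. Admissible bundles and ambient sections therefore remain so after pullback. Moreover, **the new model depends only on the old model and the chosen bundles, not on any section.** This is why one model will serve a whole family.

**Lemma 1 (projective bundles).** Let $E=\bigoplus E_i$ be admissible. Then $\mathbb P_Y(E)$ is realized by a model in which $\xi$ is the restriction of an admissible line bundle with space of sections $H^0(G,E)$.

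Suppose the $E_i$ are line bundles and $M$ is an admissible line bundle on $G$. Then a section of $k\xi+M$, $k\ge0$, is ambient whenever the corresponding section of $\operatorname{Sym}^kE\otimes M$ on $Y$ is ambient.

*Proof.* Put $H_i=H^0(G,E_i)$ and $H=\bigoplus H_i$. Let $G_i$ be the Grassmannian of quotients of $H_i$ of dimension $\operatorname{rk}E_i$, with tautological kernel $K_i$. It is a point if $E_i$ is trivial. Set
$$G'=G\times\prod_iG_i\times\mathbb P(H),\qquad F'=F\oplus\bigoplus_i(K_i^\vee\otimes E_i)\oplus\bigoplus_i\bigl(K_i^\vee\otimes\mathcal O_{\mathbb P(H)}(1)\bigr).$$
The bundle $F'$ is admissible. Consider its section given by $s$ and the composites
$$K_i\to H_i\otimes\mathcal O\to E_i,\qquad K_i\to H\otimes\mathcal O\to\mathcal O_{\mathbb P(H)}(1).$$

The first composite vanishes exactly when $K_i=\ker(H_i\otimes\mathcal O\to E_i)$. So it cuts out the graph of a morphism $G\to G_i$. On these graphs, the second composites vanish exactly when $H\otimes\mathcal O\to\mathcal O(1)$ factors through $E$. Both statements hold for points with values in any scheme. Hence the zero scheme is $\mathbb P_Y(E)$, and it has the expected dimension.

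The last assertion holds because $\operatorname{Sym}^kH\otimes H^0(G,M)\to H^0(G,\operatorname{Sym}^kE\otimes M)$ is onto by $(*)$. ∎

The second set of equations is the one used for quiver flag varieties in [Ka, §3]. Adding the graphs first makes the kernels of the evaluation maps tautological. This replaces the non-split extensions of [DFT] by irreducible bundles.

A **tower** is obtained from a product of Grassmannians by applying Lemma 1 repeatedly, each $E_i$ being a nonnegative combination of the $h_j$ and the earlier tautological classes. By induction, every section of such a combination on a tower is ambient.

A tower is also the zero scheme of a *general* section of its model. Indeed, at each step a section of the new summands consists of linear maps $H_i\to H_i$ and $\bigoplus H_i\to H$, where $i$ runs over the nontrivial $E_i$. General such maps are injective, so $\prod GL(H_i)\times GL(H)$ moves them to the standard ones.

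**Lemma 2 (double covers).** Let $L$ be an admissible line bundle and $f$ an ambient section of $2L$ with smooth zero divisor. Then the associated double cover of $Y$ is realized by a model.

*Proof.* On $\mathbb P_Y(\mathcal O\oplus L)$ let $z\in H^0(\xi)$ and $t\in H^0(\xi-L)$ be the fibre coordinates. The cover is the zero scheme of $z^2-ft^2$, which is an ambient section of $2\xi$. ∎

For example, every sextic double solid is realized by
$$\mathbb P^3\times\mathbb P^{19}\times\mathbb P^{20},\qquad \mathcal Q_{\mathbb P^{19}}(3,0,0)\oplus\mathcal Q_{\mathbb P^{19}}(0,0,1)\oplus\mathcal O(0,0,2).$$

Let $A,B$ be admissible. A smooth curve $C$ on a threefold $Y$ has **type** $(A;B)$ if, for some line bundle $N$, there is an exact sequence
$$0\to A^\vee|_Y\xrightarrow{\ \varphi\ }B|_Y\to I_C\otimes N\to0$$
with $\varphi$ in the image of $H^0(G,A)\otimes H^0(G,B)$. When $A$ and $B$ are sums of line bundles, $(*)$ shows that it suffices for the entries of $\varphi$ to be ambient.

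By the Koszul complex, a curve cut out by an ambient section of a rank two bundle $B$ has type $(\mathcal O;B)$. We abbreviate $(\mathcal O;L\oplus M)$ to $[L,M]$, and $[ah,bh]$ to $[a,b]$.

**Lemma 3 (blow-ups).** The blow-up of $Y$ along disjoint smooth curves of given types is realized by a model depending only on $(G,F)$ and those types.

*Proof.* For one curve this is the standard construction of [DFT, Lemma 2.11], combined with Lemma 1. Since $C$ is a local complete intersection, $\operatorname{Bl}_CY=\operatorname{Proj}\operatorname{Sym}I_C$. This is the zero scheme in $\mathbb P_Y(B)$ of the composite $A^\vee\to B\to\mathcal O(\xi)$, an ambient section of $A\otimes\mathcal O(\xi)$. Its codimension is $\operatorname{rk}B-1=\operatorname{rk}A$.

The sequence of a curve disjoint from $C$ stays exact on $\operatorname{Bl}_CY$, so we can iterate. ∎

We need two more standard facts about blow-ups.

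**Lemma 4.** Let $Z\subset M$ be smooth varieties and $Y=D_1\cap\dots\cap D_c\subset M$ a smooth complete intersection. Suppose that $D_1,\dots,D_r$ contain $Z$, and that $C=Z\cap D_{r+1}\cap\dots\cap D_c$ is smooth of codimension $c-r$ in $Z$. Let $E\subset\operatorname{Bl}_ZM$ be the exceptional divisor. Then $\operatorname{Bl}_CY$ is the complete intersection of the $D_i-E$ for $i\le r$ and the $D_i$ for $i>r$.

*Proof.* Near a point of $C$, the equations of the $D_i$ extend to local coordinates in which $Z$ is a coordinate subspace. The first $r$ equations are among the coordinates defining $Z$, and the others are not. The claim follows in the standard charts of the blow-up. ∎

**Lemma 5.** Let $p$ be a point of a smooth curve $C$ on a smooth threefold $Y$. On $\operatorname{Bl}_pY$, the ideal $I_C$ generates $I_{\tilde C}(-E_p)$, where $\tilde C$ is the strict transform. Moreover, $\operatorname{Bl}_{\tilde C}\operatorname{Bl}_pY$ is the blow-up of $\operatorname{Bl}_CY$ along the exceptional line over $p$.

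*Proof.* The first claim is immediate in coordinates with $C=\{x=y=0\}$. Similarly, on $\operatorname{Bl}_CY$ the ideal $\mathfrak m_p$ generates the ideal of the exceptional line over $p$. So both varieties are the blow-up of $\mathfrak m_pI_C$. ∎

## 3. Centres that are not complete intersections

Related determinantal descriptions appear in [CCGK] and [DFT]. We need them for every centre, so we give proofs. We realize $Q^3$ as a hyperplane section of $\operatorname{Gr}(2,4)$, and $V_5$ as a linear section of $\operatorname{Gr}(2,5)$. We use three known results.

* **Hilbert–Burch.** If a map of bundles of ranks $r$ and $r+1$ on a smooth variety degenerates in codimension two, then its degeneracy scheme is Cohen–Macaulay, and the cokernel is a twist of the ideal of that scheme.
* **Knörrer [Kn].** A bundle on $Q^3$ with $H^1_*=H^2_*=0$ is a direct sum of line bundles and twists of the spinor bundle $\mathcal U|_{Q^3}$.
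* **Lefschetz.** Surfaces in $Q^3$, $V_4$, $V_5$ have degree divisible by $2$, $4$, $5$ respectively.

**Proposition 6.** Every smooth irreducible curve $C\subset Y$ in the following table has the stated type. In (a) and (b) we assume that $\operatorname{Bl}_CY$ is Fano.

| | $Y$ | $C$ | Type |
|---|---|---|---|
| (a) | $\mathbb P^3$ | degree 6, genus 3 | $(h^{\oplus3};\mathcal O^{\oplus4})$ |
| (b) | $\mathbb P^3$ | degree 7, genus 5 | $(h\oplus2h;\mathcal O^{\oplus3})$ |
| (c) | $Q^3$ | line | $(\mathcal O;\mathcal U^\vee)$ |
| (d) | $Q^3$ | degree 6, genus 2 | $(h^{\oplus2};\mathcal O^{\oplus3})$ |
| (e) | $Q^3$ | elliptic quintic | $(\mathcal O;\mathcal U^\vee(1))$ |
| (f) | $Q^3$ | rational normal quartic | $((\mathcal U^\vee)^{\oplus2};\mathcal O^{\oplus5})$ |
| (g) | $V_5$ | conic | $(\mathcal O;\mathcal U^\vee)$ |
| (h) | $V_5$ | twisted cubic | $(\mathcal U^\vee;\mathcal O^{\oplus3})$ |
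| (i) | $W$ | bidegree $(2,2)$, embedded by both projections | $(h_1\oplus h_2;\mathcal O^{\oplus3})$ |
| (j) | $\mathbb P^1\times\mathbb P^2$ | bidegree $(5,2)$, embedded by the projection to $\mathbb P^2$ | $(h_2^{\oplus2};(h_1+h_2)\oplus\mathcal O^{\oplus2})$ |

*Proof.* A smooth curve of degree $5$, $6$ or $7$ on an irreducible quadric surface has genus in $\{0,2\}$, $\{0,3,4\}$ or $\{0,4,6\}$ respectively. Genus 3 occurs only for bidegree $(2,4)$ on a smooth quadric.

**(a), (b).** The curve is not planar. It has no 4-secant line, since the blow-up is Fano. Hence it lies on no quadric.

Riemann–Roch gives $h^0(\mathcal O_C(1))=4$ and $h^0(\mathcal O_C(2))=10$. In (b) we use that $K_C-h$ has degree one, so has at most one section. Thus $H^1(I_C(k))=0$ for $k\le2$.

A general plane section consists of at most seven points, no three collinear. These impose independent conditions on curves of degree $k\ge3$. So $H^1(I_C(k-1))\to H^1(I_C(k))$ is onto for $k\ge3$, and $C$ is arithmetically Cohen–Macaulay.

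Its $h$-vector is $(1,2,3)$ in (a) and $(1,2,3,1)$ in (b). The minimal resolutions of $I_C$ are therefore given by
$$\mathcal O(-4)^{3}\hookrightarrow\mathcal O(-3)^4,\qquad \mathcal O(-5)\oplus\mathcal O(-4)^{m+1}\hookrightarrow\mathcal O(-3)^3\oplus\mathcal O(-4)^m$$
for some $m\ge0$. If $m\ge1$, the three cubics have two linear syzygies that are independent over the function field. They are then proportional to the three quadratic minors of these syzygies, so they have a common factor. This puts $C$ on a plane or a quadric. Hence $m=0$.

**(c).** A line in $\operatorname{Gr}(2,4)$ lies in a plane which is the zero scheme of a section of $\mathcal U^\vee$. This plane is not contained in $Q^3$, so it meets $Q^3$ exactly in the line.

**(d).** By the list of genera, $C$ spans $\mathbb P^4$. It is linearly normal by Riemann–Roch. The multiplication
$$H^0(K_C)\otimes H^0(h-K_C)\to H^0(\mathcal O_C(1))$$
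gives a 1-generic $2\times3$ matrix of linear forms. Its minors define an integral surface $S\supset C$ of degree 3 [E, Theorem 6.4]. Since $S\not\subset Q^3$, the scheme $S\cap Q^3$ is a Cohen–Macaulay curve of degree 6. So it equals $C$, and Hilbert–Burch applies.

**(e).** Again $C$ spans $\mathbb P^4$. It is thus an elliptic normal curve, and is projectively normal. The Serre construction gives a rank two bundle $E$ with
$$0\to\mathcal O\to E\to I_C(3)\to0.$$
We have $H^1_*(E)=0$, and $H^2_*(E)=0$ by Serre duality. The bundle does not split, because $\deg C$ is odd. Since $c_1(E)=3h$, Knörrer's theorem gives $E\cong\mathcal U^\vee(1)|_{Q^3}$. The section is ambient because $H^1(\operatorname{Gr}(2,4),\mathcal U^\vee)=0$.

**(f).** The curve is projectively normal, and its homogeneous ideal in $Q^3$ is generated by five quadrics. So $K=\ker(\mathcal O^5\to I_C(2))$ is a rank four bundle with
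$$H^1_*(K)=H^2_*(K)=0,\qquad H^0(K)=0,\qquad c_1(K)=-2h.$$
Its summands are among $\mathcal O(-a-1)$ and $\mathcal U(-a)$ with $a\ge0$. Comparing slopes gives $K\cong\mathcal U^{\oplus2}$. Sections of $\mathcal U^\vee|_{Q^3}$ are ambient because $H^1(\operatorname{Gr}(2,4),\mathcal U^\vee(-1))=0$.

**(g).** Since $h^0(\mathcal U^\vee|_C)=4$, a nonzero section of $\mathcal U^\vee$ on $\operatorname{Gr}(2,5)$ vanishes on $C$. Its zero scheme on $V_5$ is the intersection of the quadric $\operatorname{Gr}(2,4)\subset\mathbb P^5$ with a linear space of dimension at least two. As $V_5$ contains no surface of degree at most two, this intersection is a plane conic. So it equals $C$.

**(h).** Suppose $\mathcal U|_C$ has a trivial summand. Then $C$ spans a linear space $\{U\ni v\}\cong\mathbb P^3$ in $\operatorname{Gr}(2,5)$. This space would lie in $V_5$, which is impossible. So $\mathcal U|_C\cong\mathcal O_{\mathbb P^1}(-1)\oplus\mathcal O_{\mathbb P^1}(-2)$.

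The first summand lies in $R\otimes\mathcal O$ for a two-dimensional subspace $R\subset\mathbb C^5$. Hence $\mathcal U\to(\mathbb C^5/R)\otimes\mathcal O$ degenerates along $C$. On the Grassmannian its degeneracy scheme is a Schubert variety of codimension 2 and degree 3. By Bézout, every component of a linear section of this variety has degree at most 3. So the degeneracy scheme on $V_5$ has no component of dimension at least two. It is a Cohen–Macaulay curve of degree 3, and equals $C$.

**(i).** Both projections embed $C\cong\mathbb P^1$ by the complete system of degree two. In suitable coordinates $C$ therefore lies on the diagonal $\Delta$, which is the degeneracy scheme of the $2\times3$ matrix of coordinates. The nondegenerate bilinear form on $\mathbb C^3$ defining $W$ cannot be skew. So $W\cap\Delta$ is a plane conic, and equals $C$.

**(j).** The curve is the graph of a degree five map from a conic $\Gamma\subset\mathbb P^2$ to $\mathbb P^1$. Restricting to $\mathbb P^1\times\Gamma$ gives
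$$0\to\mathcal O(1,1)\to I_C(1,3)\to\mathcal O\boxtimes\mathcal O_\Gamma(\mathrm{pt})\to0.$$
The last sheaf has the resolution $\mathcal O(0,-1)^2\hookrightarrow\mathcal O^2$. Its two generators lift, since $H^1(\mathcal O(1,1))=0$. The resulting surjection $\mathcal O(1,1)\oplus\mathcal O^2\to I_C(1,3)$ has kernel $\mathcal O(0,-1)^2$. ∎

## 4. Proof of Theorem A

We divide the 101 families into groups of 18, 14, 6 and 63.

### 4.1. Zero loci given by the classification (18 families)

Every member of the following families is a complete intersection, of fixed multidegrees, in a product of Grassmannians:

> 1-3, 1-4, 1-7, 1-13, 1-14, 1-15, 1-16, 1-17, 2-24, 2-32, 2-34, 3-3, 3-17, 3-27, 4-1.

Every member of 1-8, 1-9, 1-10 is realized, respectively, by
$$(\operatorname{Gr}(3,6),\wedge^2\mathcal U^\vee\oplus h^{\oplus3}),\quad(\operatorname{Gr}(2,7),\wedge^4\mathcal Q\oplus h^{\oplus2}),\quad(\operatorname{Gr}(3,7),(\wedge^2\mathcal U^\vee)^{\oplus3}).$$

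### 4.2. Complete intersections in projective bundles (14 families)

Put $T_{n,m}=\mathbb P_{\mathbb P^n}(\mathcal O^{\oplus m}\oplus h)$. This is the blow-up of $\mathbb P^{n+m}$ along a linear $\mathbb P^{m-1}$. The hyperplane class is $\xi$ and the exceptional divisor has class $\xi-h$.

| No. | Description | Ambient variety | Equations |
|---|---|---|---|
| 1-2 | quartic, or double quadric | $\mathbb P_{\mathbb P^4}(\mathcal O\oplus2h)$ | $\xi,\ 2\xi$ |
| 1-5 | prime, genus 6 | $\mathbb P_{\operatorname{Gr}(2,5)}(\mathcal O\oplus h)$ | $\xi^{\oplus3},\ 2\xi$ |
| 1-6 | prime, genus 7 | $\mathbb P_{\operatorname{Gr}(2,5)}(h\oplus\mathcal Q)$ | $\xi^{\oplus6}$ |
| 2-6 | $(2,2)$ divisor, or double cover of $W$ | $\mathbb P_{\mathbb P^2\times\mathbb P^2}(\mathcal O\oplus(h_1+h_2))$ | $\xi,\ 2\xi$ |
| 2-11 | $V_3$ blown up in a line | $T_{2,2}$ | $2\xi+h$ |
| 2-16 | $V_4$ blown up in a conic | $T_{2,3}$ | $\xi+h,\ 2\xi$ |
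| 2-19 | $V_4$ blown up in a line | $T_{3,2}$ | $(\xi+h)^{\oplus2}$ |
| 2-26 | $V_5$ blown up in a line | $\tilde M$, defined below | $h_1^{\oplus2},\ h_2$ |
| 2-35 | $V_7=\operatorname{Bl}_p\mathbb P^3$ | $T_{2,1}$ | none |
| 2-36 | as shown | $\mathbb P_{\mathbb P^2}(\mathcal O\oplus2h)$ | none |
| 3-2 | as shown | $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O^{\oplus2}\oplus(h_1+h_2))$ | $2\xi+h_2$ |
| 3-8 | divisor in $\mathbb F_1\times\mathbb P^2$ | $\mathbb P_{\mathbb P^1\times\mathbb P^2}(\mathcal O\oplus h_1)$ | $\xi+2h_2$ |
| 3-19 | $Q^3$ blown up in two non-collinear points | $T_{2,2}$ | $2\xi$ |
| 3-31 | as shown | $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O\oplus(h_1+h_2))$ | none |

Rows 2-35, 2-36, 3-2, 3-8 and 3-31 restate the classification. We check the others.

**1-2 and 2-6.** Write the ambient variety as $\mathbb P(\mathcal O\oplus L)$, with coordinates $z,t$ as in Lemma 2. A divisor $\{f=0\}\in|2L|$ in the base is given by $z=ft^2=0$. The double cover of $\{g=0\}\in|L|$ branched along $f=0$ is given by $gt=z^2-ft^2=0$. In both cases $t$ vanishes nowhere on the zero scheme.

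**1-5.** Every member is cut out of the cone over $\operatorname{Gr}(2,5)$ by three hyperplanes and a quadric, and misses the vertex. The projective bundle is the blow-up of the vertex.

**1-6.** Every member $X$ is a transverse intersection of the spinor tenfold $\Sigma\subset\mathbb P^{15}$ with seven hyperplanes. We use the known geometry of its singular hyperplane sections; see [Ku].

Let $\dim V=5$ and identify $\wedge^4V$ with $V^\vee$. In coordinates $(t,\omega,v)\in\mathbb C\oplus\wedge^2V\oplus V^\vee$, the equations of $\Sigma$ are
$$tv=\tfrac12\,\omega\wedge\omega,\qquad v\lrcorner\,\omega=0.$$
The hyperplane $t=0$ is tangent to $\Sigma$ along $\Pi=\{t=\omega=0\}$. The dual variety of $\Sigma$ is a single ten-dimensional $\operatorname{Spin}_{10}$-orbit, so it meets the $\mathbb P^6$ of hyperplanes defining $X$. We may therefore assume that $t=0$ is one of them. Transversality gives $X\cap\Pi=\varnothing$.

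The equations identify $(\Sigma\cap\{t=0\})\setminus\Pi$ with the open subset $\omega\ne0$ of the bundle of lines in $\wedge^2\mathcal U\oplus\mathcal Q^\vee$ over $\operatorname{Gr}(2,V)$. This bundle is $\mathbb P(h\oplus\mathcal Q)$, and the complement of the open subset maps to $\Pi$. So the six remaining hyperplanes cut out $X$ in it. They are ambient sections of $\xi$ by Lemma 1.

**2-11, 2-16, 2-19 and 3-19.** Apply Lemma 4, taking for $Z$ the linear span of the centre. In 2-16 the plane $Z$ is not contained in $V_4$. So one quadric of the pencil contains $Z$, and another cuts out the conic on it. In 3-19 the line $Z$ meets $Q^3$ transversally in the two points.

**2-26.** The line lies in some $Z=\{U\ni v\}\cong\mathbb P^3$ inside $\operatorname{Gr}(2,V)$. The linear space $Z\cap V_5$ equals the line, since $V_5$ contains no plane. So we may assume that one of the three hyperplanes defining $V_5$ contains $Z$ and that the other two cut out the line on $Z$.

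The blow-up $\tilde M=\operatorname{Bl}_Z\operatorname{Gr}(2,V)$ is the graph of the linear projection to $\operatorname{Gr}(2,V/v)$. Its exceptional divisor therefore has class $h_1-h_2$. It is realized by $(\operatorname{Gr}(2,5)\times\operatorname{Gr}(2,4),\ \mathcal U^\vee\boxtimes\mathcal Q)$ [DFT, Lemma 2.2]. Now apply Lemma 4.

### 4.3. Double covers (6 families)

Apply Lemma 2 to the following towers $Y$, with branch divisor in $|2L|$.

| No. | 1-1 | 1-12 | 2-2 | 2-8 | 2-18 | 3-1 |
|---|---|---|---|---|---|---|
| $Y$ | $\mathbb P^3$ | $\mathbb P^3$ | $\mathbb P^1\times\mathbb P^2$ | $V_7$ | $\mathbb P^1\times\mathbb P^2$ | $(\mathbb P^1)^3$ |
| $L$ | $3h$ | $2h$ | $h_1+2h_2$ | $\xi+h$ | $h_1+h_2$ | $h_1+h_2+h_3$ |

### 4.4. Blow-ups along curves (63 families)

Each threefold $Y$ below has been realized above. The centres are disjoint smooth curves, and we apply Lemma 3. Letters refer to Proposition 6. Lists within a row correspond in order.

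| $Y$ | No. | Centre | Type |
|---|---|---|---|
| $\mathbb P^3$ | 2-4, 2-15, 2-25 | complete intersection | $[3,3]$, $[2,3]$, $[2,2]$ |
| | 2-28, 2-30, 2-33 | plane cubic, conic, line | $[1,3]$, $[1,2]$, $[1,1]$ |
| | 2-9, 2-12 | genus 5 septic, genus 3 sextic | (b), (a) |
| | 2-27 | twisted cubic | $(h^{\oplus2};\mathcal O^{\oplus3})$ |
| | 3-6, 3-12, 3-18 | a line together with an elliptic quartic, a twisted cubic, a conic | as above |
| | 3-25, 4-6 | two lines, three lines | $[1,1]$ each |
| $Q^3$ | 2-7, 2-23, 2-29 | complete intersection | $[2,2]$, $[1,2]$, $[1,1]$ |
| | 2-13, 2-17, 2-21, 2-31 | curves of degree 6, 5, 4, 1 | (d), (e), (f), (c) |
| | 3-10, 3-15, 3-20 | two conics, a line and a conic, two lines | $[1,1]$ for conics, (c) for lines |
| $V_2,V_3,V_4,V_5$ | 2-3, 2-5, 2-10, 2-14 | complete intersection | $[1,1]$ |
| $V_5$ | 2-20, 2-22 | twisted cubic, conic | (h), (g) |
| $W$ | 3-7 | complete intersection | $[h_1+h_2,h_1+h_2]$ |
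| | 3-13 | bidegree $(2,2)$ | (i) |
| | 3-24 | a fibre over $\mathbb P^2$ | $[h_1,h_1]$ |
| | 4-7 | one fibre of each projection | $[h_1,h_1]$ and $[h_2,h_2]$ |
| $V_7$ | 3-11 | complete intersection | $[\xi+h,\xi+h]$ |
| | 3-14, 3-26 | plane cubic, line, missing $p$ | $[\xi,3\xi]$, $[\xi,\xi]$ |
| | 3-16 | strict transform of a twisted cubic through $p$ | $(h\oplus\xi;\mathcal O^{\oplus3})$ |
| | 3-23, 3-30 | strict transform of a conic, a line, through $p$ | $[h,\xi+h]$, $[h,h]$ |
| | 4-9 | see below | $[h,h]$ and $[\xi,\xi]$ |
| $\mathbb P^1\times\mathbb P^2$ | 3-5 | bidegree $(5,2)$ | (j) |
| | 3-21 | bidegree $(2,1)$ | $[h_2,h_1+2h_2]$ |
| | 3-22 | conic in a fibre | $[h_1,2h_2]$ |
| | 4-5 | bidegrees $(2,1)$ and $(1,0)$ | $[h_2,h_1+2h_2]$ and $[h_2,h_2]$ |
| | 3-28, 4-10, 5-3, 6-1, 7-1, 8-1, 9-1, 10-1 | $1,\dots,8$ curves $\mathbb P^1\times\mathrm{pt}$ | $[h_2,h_2]$ each |
| $(\mathbb P^1)^3$ | 4-8, 4-3, 4-13 | tridegree $(1,1,d)$, $d=0,2,3$ | $[h_1+h_2,dh_1+h_3]$ |
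| 2-18 | 3-4 | smooth fibre over $\mathbb P^2$ | $[h_2,h_2]$ |
| 2-36 | 3-9 | quartic in a section of class $\xi$ | $[\xi,4h]$ |
| | 3-29 | see below | $[\xi,h]$ |
| 3-19 | 4-4 | strict transform of a conic through both points | $[h,h]$ |
| 3-31 | 4-2 | elliptic curve in a section of class $\xi$ | $[\xi,2h_1+2h_2]$ |
| | 4-11, 5-2 | see below | one, two curves $[\xi,h_1]$ |

**The sections are ambient.** This has been shown for towers. For $Q^3,V_3,V_4,V_5$ and $W$ it follows from the Koszul complex. For $V_2$, 2-18 and 3-19, the sections used are pulled back from $\mathbb P^3$ or $\mathbb P^2$.

**Graphs.** A curve of bidegree $(2,1)$ is the graph of a degree two map from a line in $\mathbb P^2$ to $\mathbb P^1$. A curve of tridegree $(1,1,d)$ is the graph of a pair of maps of degrees $1$ and $d$ from the first factor. This gives the stated equations.

**Strict transforms.** For 3-23, 3-30 and 4-4, divide the two equations of the curve by the equation of the exceptional divisor and use Lemma 5.

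For 3-16, the $2\times3$ matrix of the twisted cubic has rank one at $p$. After a row operation, its first row vanishes at $p$. Divide that row by the equation of $E_p$. By Lemma 5 the new minors generate $I_{\tilde C}$.

**4-9.** This is the blow-up of $\operatorname{Bl}_{L\sqcup L'}\mathbb P^3$ along the exceptional line over a point $p\in L$. By Lemma 5 it is the blow-up of $V_7$ along $\tilde L$ and $L'$.

**3-29, 4-11 and 5-2.** Here the centres in the classification lie on exceptional divisors, which is the source of the caveat in [DFT]. We use different contractions. In each case automorphisms move all centres to torus-invariant ones, so every member is the toric variety described below.

Family 3-29 is the blow-up of $V_7$ along a line in $E_p$. Start from the fan of $\mathbb P^3$ with rays $e_1,e_2,e_3,-e$, where $e=e_1+e_2+e_3$. Subdivide at $e$ and then at $f=e+e_1$. The four maximal cones containing $e_1=f+(-e)$ form the star subdivision along $\langle f,-e\rangle$.

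Removing $e_1$ leaves the fan of $\mathbb P_{\mathbb P^2}(\mathcal O\oplus2h)$, because $f+e_2+e_3=2e$. On this variety the toric divisors $D_{-e}$ and $D_f$ have classes $\xi$ and $h$. So the centre has type $[\xi,h]$.

For the other two families, take a lattice basis $a,b,f_1$ and put $f_2=b-f_1$. Given a complete fan in the plane $\langle a,b\rangle$ with set of rays $R$, let $X(R)$ be the toric threefold whose maximal cones join $f_1$ or $f_2$ to the maximal cones of that fan.

* $X(\pm a,\pm b)=\mathbb P^1\times\mathbb F_1$. Family 4-11 is its blow-up along the $(-1)$-curve in one fibre over $\mathbb P^1$. This adds the ray $a+b$.
* $X(a,-a-b,\pm b)$ is the blow-up of $\mathbb P^3$ along two disjoint lines. Family 5-2 is its blow-up along two exceptional lines on the same component. This adds $a+b$ and $-a$.
* $X(a+b,-a,\pm b)$ is 3-31, because $(a+b)+(-a)=b=f_1+f_2$. Here $D_{-b}$ has class $\xi$, while $D_{a+b}$ and $D_{-a}$ have class $h_1$.

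Adding $a=(a+b)+(-b)$ to the third fan gives 4-11. Adding also $-a-b=(-a)+(-b)$ gives 5-2. These are blow-ups along one and two disjoint curves of type $[\xi,h_1]$.

### 4.5. Conclusion

For each of the 101 families, the bundles used depend only on the family. So one model $(G,F)$ realizes all its members.

The sections of $F$ transverse to the zero section form a nonempty Zariski open subset of $H^0(G,F)$. Over it the zero schemes form a smooth projective family, whose fibres are connected because one of them is. Ampleness of $-K$ is an open condition. The Fano fibres are thus parametrized by an irreducible dense open set, so they all lie in the given deformation family. ∎

## 5. The four remaining families

### Proof of Theorem B

By Section 2, it suffices to exhibit every member as a complete intersection of fixed divisor classes in a fixed tower.

**1-11.** Every member is a hypersurface
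$$X=\{z^2=f(x_0,x_1,x_2,y)\}\subset\mathbb P(1,1,1,2,3),$$
where $f$ has weighted degree 6 and the coefficient of $y^3$ is nonzero. Each monomial of $f$ has even degree in the $x_i$, so either none or two of their exponents are odd. Hence
$$f=c(x_0^2,x_1^2,x_2^2,y)+\sum_{i<j}x_ix_j\,q_{ij}(x_0^2,x_1^2,x_2^2,y)$$
for a cubic form $c$ and quadratic forms $q_{ij}$.

Let $P=\mathbb P_{\mathbb P^3}(\mathcal O\oplus h^{\oplus3})$, with tautological class $\xi$. Let $T=\mathbb P_P(2\xi\oplus3h)$, with tautological class $\eta$. This seven-dimensional tower has the following Cox coordinates.

| Coordinates | $a_0,a_1,a_2,y$ | $x_0,x_1,x_2$ | $z$ | $u$ | $t$ |
|---|---|---|---|---|---|
| Class | $h$ | $\xi-h$ | $\xi$ | $\eta-2\xi$ | $\eta-3h$ |

It is the quotient of $\{(a,y)\ne0,\ (x,z)\ne0,\ (u,t)\ne0\}$ by $(\mathbb C^*)^3$. Consider the equations
$$ux_i^2=ta_i\quad(i=0,1,2),\qquad uz^2=t\,c(a,y)+u\sum_{i<j}x_ix_j\,q_{ij}(a,y).$$
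The first three have class $\eta-2h$, and the last has class $\eta$.

If $t=0$, they force $x=z=0$. If $u=0$, they force $a=0$ and then $y=0$. Both cases are excluded. So $t$ and $u$ are invertible on the zero scheme, and we may normalize $t=u=1$.

The remaining subgroup is $\{(\lambda^2,\lambda^3,\lambda^6)\}\cong\mathbb C^*$. It acts on $x_i,y,z$ with weights $1,2,3$. The equations become $a_i=x_i^2$ and $z^2=f$. On this locus each of the conditions $(a,y)\ne0$ and $(x,z)\ne0$ is equivalent to $(x,y,z)\ne0$. So the zero scheme is $X$.

**2-1.** After a linear change of the $x_i$, every member is the blow-up of such an $X$ along the smooth curve $x_0=x_1=0$. In the tower $T\times\mathbb P^1$, add the equation $k_0x_1=k_1x_0$, where $k_0,k_1$ are coordinates on $\mathbb P^1$.

**4-12.** This is the blow-up of $Y=T_{1,2}=\operatorname{Bl}_L\mathbb P^3$ along the exceptional lines over two points $p,q\in L$. The centre is the complete intersection of the exceptional divisor, of class $\xi-h$, with a quadric meeting $L$ in $p+q$. So the blow-up is a divisor in
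$$\mathbb P_Y((\xi-h)\oplus2\xi)\cong\mathbb P_Y(\mathcal O\oplus(\xi+h)).$$
The right side is a tower. If $\eta$ is its tautological class, the divisor has class $\eta+\xi-h$.

**5-1.** This is the blow-up of $\operatorname{Bl}_CQ^3$, with $C$ a conic, along the exceptional lines over three points $p,q,r\in C$.

Projection from $r$ identifies $\operatorname{Bl}_rQ^3$ with $\operatorname{Bl}_\Gamma\mathbb P^3$ for a smooth conic $\Gamma$. The exceptional divisor over $\Gamma$ is the strict transform of the tangent hyperplane section at $r$, of class $h-2E_r$. It does not contain $\tilde C$, since a smooth conic on a quadric cone misses the vertex. It has degree zero on $\tilde C$, so the two are disjoint. Hence $\tilde C$ maps isomorphically to a line $L$ disjoint from $\Gamma$.

By Lemma 5, every member of 5-1 is therefore the blow-up of 4-12 along a conic $\Gamma\subset\mathbb P^3\setminus L$. This centre has type $[\xi,2\xi]$. As in Lemma 3, we add the step $\mathbb P(\xi\oplus2\xi)$ to the previous tower, and one equation in its tautological class. ∎

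### Proof of Theorem C

Let $V,V'$ be two copies of $\mathbb C^4$. Let $G=\operatorname{Fl}(V)\times\operatorname{Fl}(V')$ be the product of the complete flag varieties, of dimension 12.

Let $N$ be the quotient of $\operatorname{Hom}(V,V')\otimes\mathcal O$ by the subbundle of maps sending $U_1$ into $U_1'$ and $U_3$ into $U_3'$. It has rank 5. The bundle
$$F=N\oplus V/U_2\oplus V'/U_2'$$
is homogeneous and globally generated, of rank 9.

Choose vectors representing the points $p,q$ in the description of 4-12. The section $(\mathrm{id},p,q)$ imposes
$$U_1=U_1',\qquad U_3=U_3',\qquad p\in U_2,\qquad q\in U_2'.$$
So its zero scheme lies over
$$Y=\{U_1\subset U_3:\ p,q\in U_3\}=\operatorname{Bl}_L\mathbb P^3.$$

On $Y$, the vectors $p$ and $q$ define sections of the rank two bundle $U_3/U_1$. Their zero schemes are the exceptional lines over $p$ and $q$. The scheme of lines $U_2/U_1$ containing the first section is the blow-up of the first exceptional line. Likewise, choosing $U_2'/U_1$ blows up the second. The centres are disjoint, so the fibre product of these two blow-ups is 4-12.

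For 5-1, blow up the conic $\Gamma$, which has type $[\xi,2\xi]$ with $\xi=U_1^\vee$. The proofs of Lemmas 1 and 3 apply unchanged on this $G$. They add only projective space factors and globally generated homogeneous summands. ∎
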